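\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dvt}{d_{TV}}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SC}{\nu_{\mathrm{SC}}}

\title{All cutoff profiles of central quantum Lévy processes and random walks}
\author{Claude}
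\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}\textbf{Abstract}\end{center}

We compute the distance to equilibrium of every central Lévy process and every central random walk on the free orthogonal quantum group $O_N^+$, at all times, up to an error $O(1/N)$ of optimal order. We deduce a necessary and sufficient condition for cutoff, the complete list of cutoff profiles, and a necessary and sufficient condition for the profile to be the one found by Freslon, Teyssier and Wang for Brownian motion. Without centrality, we show that every profile occurs. The cutoff criterion and the classification are also established for quantum permutation groups.

\medskip
\begin{center}\textbf{Résumé}\end{center}

Nous calculons la distance à l'équilibre de tout processus de Lévy central et de toute marche aléatoire centrale sur $O_N^+$, en tout temps, avec une erreur $O(1/N)$ d'ordre optimal. Il en découle un critère de coupure, la liste complète des profils de coupure et une caractérisation des processus ayant le même profil que le mouvement brownien. Sans centralité, tous les profils sont possibles. Le critère et la classification sont aussi établis pour les groupes de permutations quantiques.

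\section{Introduction}

Consider a sequence of Markov processes indexed by $N$, and let $\dd_N(t)$ be the total variation distance between the $N$-th process at time $t$ and its equilibrium. There is a \emph{cutoff} at time $t_N$ when $\dd_N$ goes from $1$ to $0$ within a time $o(t_N)$ around $t_N$. The shape of the transition is described by the \emph{cutoff profile}
\[
f(c)=\lim_{N\to\infty}\dd_N(t_N+cw_N),
\]
provided that the limit exists for a suitable window $w_N=o(t_N)$.

On a group, a natural question is how these phenomena depend on the choice of a conjugation invariant process. The cutoff for random transpositions is due to P. Diaconis and M. Shahshahani \cite{DS}. Its Poissonian profile was found by L. Teyssier \cite{T20}, and the same profile was later obtained for cycles of length $o(N)$ \cite{NO} and for conjugacy classes with a positive proportion of fixed points \cite{T26}. General Markov chains, on the other hand, can have any profile \cite{T25}.

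The study of cutoff on the free orthogonal quantum group $O_N^+$ began with the work of A. Freslon \cite{F19} on certain random walks. In continuous time, the conjugation invariant (or \emph{central}) Lévy processes on $O_N^+$ are parametrised by a number $b\geqslant0$ and a finite measure $\nu$ on $[-N,N)$ which governs the jumps \cite{CFK}. Brownian motion is the case $b=1$, $\nu=0$. For this process, the main theorem of A. Freslon, L. Teyssier and S. Wang \cite[Thm 3.9]{FTW} states that
\begin{equation}\label{eq:FTW}
\dd_N(N\ln N+cN)\xrightarrow[N\to\infty]{}f_0(c):=\dvt(\mu_{e^{-c}},\SC),
\end{equation}
where $\SC$ is the semicircle law and $\mu_r$ is a shifted free Poisson law. The same paper treats Brownian motion and random transpositions on the quantum permutation group $S_N^+$. J. Delhaye has since studied Brownian motions on unitary and reflection quantum groups \cite{D24,D26}; a mixture of the laws $\mu_r$ appears in the right half of the profile computed in \cite{D24}. These works concern specific processes.

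The present paper deals with \emph{all} central Lévy processes and central random walks on $O_N^+$, with arbitrary dependence on $N$. Such a process makes jumps whose traces $x_1,x_2,\dots$ lie in $[-N,N]$ and have some intensity $\Pi$. The guiding principle is that the normalised trace is almost multiplicative, so that everything is governed by the classical random variable
\[
R_t=Ne^{-bt/N}\prod_{\text{jumps up to time }t}\frac{x_i}{N}.
\]
Theorem \ref{thm:approx} makes this precise by giving a formula for $\dd_N(t)$ with an error at most $C/N$, where $C$ is a universal constant. When jumps of bounded trace are unlikely, the formula becomes
\[
\dd_N(t)=D(R_t)+o(1),\qquad\text{where}\quad D(R)=\dvt\big(\E[\mu_R],\SC\big).
\]
For Brownian motion we obtain \eqref{eq:FTW} uniformly in time, with the optimal rate $\ln N/N^2$.

From there we settle the three basic questions. Set $\ell(x)=\ln(N/\max(|x|,2))$ and $a_N=b/N+\int\ell\,\dd\Pi$. We prove in Theorem \ref{thm:cutoff} that
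\[
\text{there is a cutoff}\iff\int\ell^2\,\dd\Pi=o(a_N\ln N),
\]
and that the cutoff time is then $\ln N/a_N$. (For random walks, cutoff times are required to tend to infinity.) Our main result, Theorem \ref{thm:profiles}, is that the cutoff profiles of central processes are exactly the functions
\[
c\mapsto D\big(e^{-\alpha c}\,\Xi\,e^{-Y}\big)\qquad\text{and}\qquad c\mapsto\PP(Y\leqslant-c).
\]
Here $\alpha>0$, the variable $Y$ is infinitely divisible without negative jumps (and without atoms in the second family), and $\Xi$ is an explicit independent factor coming from the jumps of negative trace. Finally, Theorem \ref{thm:universal} determines the exact range of validity of \eqref{eq:FTW}: for central Lévy processes,
\[
f_0\text{ is a cutoff profile}\iff\int\Big(1-\frac xN\Big)\dd\nu(x)=o\Big(\frac{b+\nu(\R)}{\ln N}\Big).
\]

Here is an outline of the method. The main obstacle, already present in \cite{FTW}, is that the character expansion of the process may diverge. Following an idea of P. Biane \cite{Bi}, it is overcome there by subtracting an atom, and lazy transpositions are handled by conditioning on the number of effective steps. We use both ideas, conditioning on the entire family of jumps. The new ingredient is a comparison, uniform over all such families, with the free Ornstein--Uhlenbeck kernel started at the trace of smallest modulus. After that, the arguments belong to classical probability.

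At the end of Section \ref{sec:orth} we show that centrality cannot be removed: every continuous non-increasing function going from $1$ to $0$ is the cutoff profile of some Lévy processes on $O_N^+$ (Theorem \ref{thm:every}). This is an analogue on $O_N^+$ of the result of \cite{T25}, obtained by a different construction. Section \ref{sec:perm} carries the approximation, the cutoff criterion and the classification over to $S_N^+$.

\section{Preliminaries}

Throughout, $C$ denotes a universal constant which may change from line to line. We write
\[
L=\ln N,\qquad I=(-2,2),\qquad\bar x=\max(|x|,2).
\]

\subsection{Free orthogonal quantum groups}

The facts recalled in this subsection can be found in \cite[Sec 2 and 3.1]{FTW} and \cite{F19}.

\subsubsection{Definition and representation theory}

Let $N\geqslant3$. The $*$-algebra $\Pol(O_N^+)$ is generated by the self-adjoint entries of a universal orthogonal matrix $u=(u_{ij})_{1\leqslant i,j\leqslant N}$. The coproduct $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ defines the convolution $\varphi*\psi=(\varphi\otimes\psi)\circ\Delta$ of states, and $h$ denotes the Haar state.

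Define polynomials by $P_0=1$, $P_1=X$ and $P_{n+1}=XP_n-P_{n-1}$, so that
\begin{equation}\label{eq:cheb}
P_n(\zeta+\zeta^{-1})=\frac{\zeta^{n+1}-\zeta^{-n-1}}{\zeta-\zeta^{-1}}.
\end{equation}
They form an orthonormal basis of $L^2(\SC)$, where $\dd\SC=\frac1{2\pi}\sqrt{4-y^2}\,\mathbf 1_I(y)\dd y$. By \cite{Ba}, the irreducible unitary representations of $O_N^+$ form a sequence $(u^n)_{n\in\N}$ with $u^n\subset u^{\otimes n}$. The dimension of $u^n$ is $P_n(N)$ and its character is $\chi_n=P_n(\chi_1)$, where $\chi_1=\sum_iu_{ii}$. We set
\[
p_n(x)=P_n(x)/P_n(N).
\]

The law of $\chi_1$ under a state $\psi$ is a probability measure $m_\psi$ on $[-N,N]$, and $m_h=\SC$. A state is \emph{central} if all the matrices $(\psi(u^n_{ij}))_{i,j}$ are scalar. Central states commute with all states, and $\psi\mapsto m_\psi$ is a bijection from central states to probability measures on $[-N,N]$.

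The distance $\|\psi-h\|$ is half the norm of $\psi-h$ on the universal C*-algebra of $\Pol(O_N^+)$. We will use the following two facts, the second of which is the upper bound lemma \cite[Lem 2.7]{F19}:
\begin{gather}
\|\psi-h\|\geqslant\dvt(m_\psi,\SC),\quad\text{with equality if $\psi$ is central},\label{eq:reduction}\\
4\|\psi-h\|^2\leqslant\sum_{n\geqslant1}P_n(N)\sum_{i,j}|\psi(u^n_{ij})|^2.\label{eq:UBL}
\end{gather}

\subsubsection{Central processes}

A \emph{Lévy process} is a pointwise continuous convolution semigroup of states $(\psi_t)_{t\geqslant0}$ starting at the counit. By \cite[Thm 10.2]{CFK}, the central ones are exactly those given by
\begin{equation}\label{eq:hunt}
\psi_t(\chi_n)=P_n(N)e^{-t\lambda_n},\qquad\lambda_n=b\,p_n'(N)+\int(1-p_n)\,\dd\Pi,\qquad\dd\Pi(x)=\frac{\dd\nu(x)}{N-x},
\end{equation}
with $b\geqslant0$ and $\nu$ a finite measure on $[-N,N)$. A \emph{central random walk} is a family $\psi_t=\varphi^{*\lfloor t\rfloor}$ with $\varphi$ a central state. In this case we set $b=0$, $\Pi=m_\varphi$ and $e^{-\lambda_n}=|\varphi(\chi_n)|/P_n(N)$.

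A \emph{central process} is an object of either kind. We exclude the trivial case where $b=0$ and $\Pi$ is carried by $\{-N,N\}$, in which $\|\psi_t-h\|=1$ for all $t$.

\begin{de}\label{de:jumps}
The \emph{jumps up to time $t$}, denoted by $(x_i)$, are the points of a Poisson process of intensity $t\Pi$ for a Lévy process, and $\lfloor t\rfloor$ independent variables of law $\Pi$ for a random walk. Add the point $N$ to this family and let $X_t$ be a point of smallest modulus in the enlarged family. Let $\rho_t$ be $e^{-bt/N}$ times the product of $x/N$ over the remaining points $x$, and set
\[
R_t=\rho_tX_t=Ne^{-bt/N}\prod_i\frac{x_i}N.
\]
\end{de}

These variables are well defined because $\sum_i(N-x_i)<\infty$ almost surely. The way ties are broken will play no role. Since $|p_n|\leqslant1$ on $[-N,N]$, the exponential formula for Poisson processes (or independence, for a walk) gives
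\begin{equation}\label{eq:poisson}
\psi_t(\chi_n)=\E\Big[P_n(N)\,e^{-bt\,p_n'(N)}\prod_ip_n(x_i)\Big].
\end{equation}

\subsection{The cutoff phenomenon}

Given a Lévy process or a random walk on $O_N^+$ for each $N$, set $\dd_N(t)=\|\psi_t-h\|$. This function is non-increasing, since convolution by a state is a contraction fixing $h$.

\begin{de}
There is a \emph{cutoff} at time $t_N$ if $\dd_N(st_N)$ tends to $1$ for all $0<s<1$ and to $0$ for all $s>1$. For random walks we also require $t_N\to\infty$. A continuous non-increasing function $f$ with limits $1$ at $-\infty$ and $0$ at $+\infty$ is a \emph{cutoff profile} if there are positive sequences $w_N=o(t_N)$ such that $\dd_N(t_N+cw_N)\to f(c)$ for all $c\in\R$.
\end{de}

By monotonicity, convergence to a profile is locally uniform. For random walks it forces $w_N\to\infty$, since otherwise $f$ would take finitely many values on each bounded interval. Hence a profile always implies a cutoff at time $t_N$.

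We call a real random variable \emph{spectrally positive} if it is infinitely divisible and its Lévy measure is carried by $(0,\infty)$. Constants and Gaussian variables are examples. By the Lévy--Khintchine formula, a spectrally positive variable which is bounded above is constant.

\begin{lem}\label{lem:array}
Let $\xi_N\geqslant0$ tend to $0$ in probability and let $\Sigma_N$ be a sum of $k_N$ independent copies of $\xi_N$. Assume that $\Sigma_N-A_N$ converges in law to $Y$ for some real numbers $A_N$. Then $Y$ is spectrally positive, and its Lévy measure $\Lambda$ satisfies $k_N\PP(\xi_N>y)\to\Lambda((y,\infty))$ whenever $y>0$ is not an atom of $\Lambda$. Moreover, for every $p>0$, the sequence $\E[e^{-p(\Sigma_N-A_N)}]$ is bounded and $\E[e^{-pY}]<\infty$.
\end{lem}

\begin{proof}
The first two assertions are part of the convergence theorem for triangular arrays \cite[\S\S24--25]{GK}. With $\xi_N'=\min(\xi_N,1)$, that theorem also shows that $k_N\var(\xi_N')$ and $A_N-k_N\E[\xi'_N]$ are bounded. Since $e^{-pz}\leqslant1-pz+e^pz^2$ for $|z|\leqslant1$,
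\[
\E[e^{-p(\Sigma_N-A_N)}]\leqslant\exp\big(p(A_N-k_N\E[\xi_N'])+e^pk_N\var(\xi_N')\big),
\]
and we conclude with Fatou's lemma.
\end{proof}

\subsection{Chebyshev moments}

For a compactly supported signed measure $m$, write $\widehat m(n)=\int P_n\,\dd m$. These numbers determine $m$. If they are square summable, then
\begin{equation}\label{eq:l2}
m=\Big(\sum_n\widehat m(n)P_n\Big)\SC\qquad\text{and}\qquad|m|(\R)\leqslant\|\widehat m\|_{\ell^2}.
\end{equation}
For a probability measure $m$ we have $\dvt(m,\SC)=\sup_{A\subset I}(\SC(A)-m(A))$. This is at least $1-m(I)$, with equality if $m\leqslant\SC$ on $I$. It also follows that for two probability measures,
\begin{equation}\label{eq:onI}
|\dvt(m,\SC)-\dvt(m',\SC)|\leqslant|m-m'|(I).
\end{equation}
We will therefore never have to compare the positions of atoms lying outside $I$.

\subsubsection{Free Poisson laws}

For $r\in\R$ and $y\in I$, set
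\[
g_r(y)=\frac1{1-ry+r^2},\qquad\mu_r=g_r\,\SC+(1-r^{-2})_+\,\delta_{r+1/r},\qquad F(r)=\dvt(\mu_r,\SC),
\]
with $\mu_0=\SC$. For a real random variable $R$, set
\begin{equation}\label{eq:D}
D(R)=\dvt(\E[\mu_R],\SC)=1-\int\min\big(1,\E[g_R]\big)\,\dd\SC.
\end{equation}
The first point of the next lemma is \cite[Lem 3.12]{FTW}. It identifies the profile in \eqref{eq:FTW} as $f_0(c)=F(e^{-c})$.

\begin{lem}\label{lem:mu}
The following hold.
\begin{enumerate}[\upshape(i)]
\item $\mu_r$ is a probability measure and $\widehat\mu_r(n)=r^n$.
\item $\int|r\,\partial_rg_r|\,\dd\SC\leqslant2$.
\item $D(-R)=D(R)$, and $D$ is continuous for convergence in law.
\item $\frac14\E[\min(1,R^2)]\leqslant D(R)\leqslant\E[\min(1,2|R|)]$.
\item $F(r)=1-r^{-2}$ for $r\geqslant2$, and $\big|D(R)-\frac4{3\pi}|\E R|\big|\leqslant C\,\E[R^2]$ if $R$ is square integrable.
\end{enumerate}
\end{lem}

\begin{proof}
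For $|r|<1$ we have $g_r=\sum_nr^nP_n$. For $|r|>1$ we have $g_r=r^{-2}g_{1/r}$, and $(1-r^{-2})P_n(r+1/r)=r^n-r^{-n-2}$ by \eqref{eq:cheb}. The bound $g_r(y)\leqslant4/(4-y^2)$ shows that $r\mapsto g_r$ is a bounded continuous map from $\R$ to $L^1(\SC)$. This proves (i) and, as $g_{-r}(y)=g_r(-y)$, also (iii).

For (ii), note that $r\partial_rg_r=(1-r^2)g_r^2-g_r$, and that $|1-r^2|\int g_r^2\,\dd\SC\leqslant1$ by Parseval's identity.

By \eqref{eq:l2}, $F(r)\leqslant|r|$ for $|r|\leqslant1/2$, and the upper bound in (iv) follows by convexity. For the lower bound, integrate $\min(y^2,4)$ against $\mu_r$. The result is $1+r^2$ if $|r|\leqslant1$, and $4-3r^{-2}+r^{-4}\geqslant2$ otherwise.

Finally, $g_r\leqslant1$ for $r\geqslant2$, which gives the first part of (v). We have $\int|g_r-1-rP_1|\,\dd\SC\leqslant Cr^2$, by \eqref{eq:l2} if $|r|\leqslant1/2$ and trivially otherwise. The second part then follows from \eqref{eq:D} and $\int y_+\,\dd\SC(y)=4/(3\pi)$.
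\end{proof}

The following estimates express the approximate multiplicativity of the trace.

\begin{lem}\label{lem:cheb}
For all $n\in\N$ and $x\in\R$, we have $|P_n(x)|\leqslant\bar x^n$ and $|P_n(x)-x^n|\leqslant8n\bar x^{n-2}$. If $N\geqslant3$ is a real number and $|x|\leqslant N$, then
\[
|p_n(x)|\leqslant(\bar x/N)^n\qquad\text{and}\qquad|p_n(x)-(x/N)^n|\leqslant16n\,(\bar x/N)^n\,(\bar x^{-2}-N^{-2}).
\]
\end{lem}

\begin{proof}
Let $n\geqslant1$. The positive roots $y_j$ of $P_n$ are less than $2$ and satisfy $\sum_jy_j^2=n-1$. For $|x|\geqslant2$,
\[
\frac{P_n(x)}{x^n}=\prod_j\Big(1-\frac{y_j^2}{x^2}\Big),\qquad\frac{p_n(x)}{(x/N)^n}=\prod_j\Big(1-y_j^2\,\frac{x^{-2}-N^{-2}}{1-y_j^2/N^2}\Big),
\]
and all the factors lie in $[0,1]$. The four inequalities follow. For $|x|<2$, they follow from $|P_n(x)|\leqslant P_n(2)$, the triangle inequality and $1/4-N^{-2}\geqslant1/8$.
\end{proof}

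\subsubsection{The free Ornstein--Uhlenbeck kernel}

For $|x|\leqslant2$ and $\rho=e^{-t}$, the measure $K_\rho(x)$ below is the transition kernel of the free Ornstein--Uhlenbeck process \cite{BKS}. We need it for arbitrary starting points.

\begin{lem}\label{lem:K}
For $x\in\R$ and $|\rho|\leqslant1$, there is a probability measure $K_\rho(x)$ on $[-\bar x,\bar x]$ whose Chebyshev moments are $\rho^nP_n(x)$. It satisfies
\begin{align}
|K_\rho(x)-K_{\rho'}(x)|(I)&\leqslant\frac{8\ln(\rho/\rho')}{1-|\rho|}\qquad\text{if }0<|\rho|<1\text{ and }0<\rho'/\rho\leqslant1,\label{eq:Klip}\\
|K_\rho(x)-\mu_{\rho x}|(I)&\leqslant C\min(1,|\rho|\bar x)\,\bar x^{-2}.\label{eq:Kmu}
\end{align}
\end{lem}

\begin{proof}
If $|\rho|=1$, take $\delta_{\rho x}$. Assume now $|\rho|<1$ and write $x=\zeta+\zeta^{-1}$, where either $|\zeta|=1$, or $\zeta$ is real and $|\zeta|>1$. Extending the definition of $g_r$ to complex numbers $|r|<1$, set
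\[
k_\rho=(1-\rho^2)\,g_{\rho\zeta}\,g_{\rho/\zeta}.
\]
This function is positive on $I$, and $(\zeta^2-1)k_\rho=\zeta^2g_{\rho\zeta}-g_{\rho/\zeta}$. If $|\zeta|=1$, it follows from \eqref{eq:cheb} (and continuity at $\zeta=\pm1$) that $k_\rho=\sum_n\rho^nP_n(x)P_n$, and we take $K_\rho(x)=k_\rho\SC$. If $|\zeta|>1$, we take
\begin{equation}\label{eq:Kformula}
K_\rho(x)=\frac{\zeta^2\mu_{\rho\zeta}-\mu_{\rho/\zeta}}{\zeta^2-1}=k_\rho\,\SC+\frac{(1-(\rho\zeta)^{-2})_+}{1-\zeta^{-2}}\,\delta_{\rho\zeta+1/(\rho\zeta)},
\end{equation}
which is positive and has the required moments.

For \eqref{eq:Klip} it is enough to show that $\int|\rho\,\partial_\rho k_\rho|\,\dd\SC\leqslant8/(1-|\rho|)$. Writing $g_r(2\cos\theta)=(1-re^{i\theta})^{-1}(1-re^{-i\theta})^{-1}$, we get $|r\partial_rg_r|\leqslant2|g_r|/(1-|r|)$ for $|r|<1$. Since $\int k_\rho\,\dd\SC\leqslant1$, differentiating any one of the three factors of $k_\rho$ contributes at most $2/(1-|\rho|)$, except possibly for $g_{\rho\zeta}$ when $|\zeta|>1$. That factor contributes at most $4/(1-|\rho|)$, by Lemma \ref{lem:mu}(ii) and the bound $(1-\rho^2)g_{\rho/\zeta}\leqslant2/(1-|\rho|)$.

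If $|\rho|\bar x\leqslant1/2$, then \eqref{eq:Kmu} follows from \eqref{eq:l2} and Lemma \ref{lem:cheb}. Otherwise it is trivial for $|x|\leqslant3$. For $|x|>3$, the first equality of \eqref{eq:Kformula}, which also holds when $|\rho|=1$, gives $|K_\rho(x)-\mu_{\rho\zeta}|(\R)\leqslant2/(\zeta^2-1)$. Moreover $|\mu_{\rho\zeta}-\mu_{\rho x}|(I)\leqslant2\ln(x/\zeta)\leqslant2\zeta^{-2}$ by Lemma \ref{lem:mu}(ii).
\end{proof}

\section{Central processes on the quantum orthogonal group}\label{sec:orth}

\subsection{The distance to the Haar state}

All our results on central processes rest on the following non-asymptotic statement.

\begin{thm}\label{thm:approx}
There is a universal constant $C$ such that for every $N\geqslant3$, every central process on $O_N^+$ and every $t\geqslant0$,
\begin{align}
\big|\dd_N(t)-\dvt\big(\E[K_{\rho_t}(X_t)],\SC\big)\big|&\leqslant\frac CN,\label{eq:A1}\\
|\dd_N(t)-D(R_t)|&\leqslant\frac CN+C\,\E\big[\bar X_t^{-2}\big].\label{eq:A2}
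\end{align}
For Brownian motion,
\begin{equation}\label{eq:A3}
\sup_{t\geqslant0}\big|\dd_N(t)-F(Ne^{-t/N})\big|\leqslant\frac{C\ln N}{N^2}.
\end{equation}
The orders of magnitude in \eqref{eq:A1} and \eqref{eq:A3} cannot be improved.
\end{thm}

We first treat a deterministic family of jumps. In view of Section \ref{sec:perm}, $N$ is not assumed to be an integer here.

\begin{prop}\label{prop:key}
Let $N\geqslant32$ be a real number and $\tau\geqslant0$. Let $(x_i)_{i\geqslant0}$ be a finite or infinite family in $[-N,N]$ such that $\sum_i(N-x_i)<\infty$ and $|x_0|\leqslant|x_i|$ for all $i$. Set $\rho=e^{-\tau/N}\prod_{i\geqslant1}(x_i/N)$. Then there is a signed measure $m$ on $[-N,N]$ such that
\[
\widehat m(n)=e^{-\tau p_n'(N)}P_n(x_0)\prod_{i\geqslant1}p_n(x_i),\qquad|m|(\R)\leqslant C,\qquad|m-K_\rho(x_0)|(I)\leqslant\frac CN.
\]
If the family consists only of $x_0=N$, the last bound can be replaced by $C\ln N/N^2$.
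\end{prop}

\begin{proof}
Assume first that $\tau=0$ and that the family is finite. Sums and products over $i$ run over $i\geqslant1$. Set
\[
\rho_*=\prod_i\frac{\bar x_i}N,\qquad R_*=\bar x_0\rho_*,\qquad\delta=\sum_i(\bar x_i^{-2}-N^{-2}).
\]
If $\rho_*=1$, then $x_i=\pm N$ for all $i\geqslant1$ and $m=K_\rho(x_0)$, so we assume $\rho_*<1$. The numbers $z_i=N/\bar x_i$ satisfy $1\leqslant z_i\leqslant z_0$, hence
\begin{equation}\label{eq:delta}
N^2\delta=\sum_i(z_i^2-1)\leqslant2z_0\sum_i(z_i-1)\leqslant2z_0\Big(\prod_iz_i-1\Big)=\frac{2N(1-\rho_*)}{R_*}.
\end{equation}
We will construct $m$ with $|m|(\R)\leqslant C$ and
\begin{equation}\label{eq:eta}
|m-K_\rho(x_0)|(I)\leqslant C\eta,\qquad\text{where }\eta=\frac{\min(1,R_*)\,\delta}{1-\rho_*}.
\end{equation}
This is enough, because $\eta\leqslant2/N$ by \eqref{eq:delta}.

\smallskip
\emph{First case: $R_*\leqslant1/2$.} Replacing the factors $p_n(x_i)$ by $(x_i/N)^n$ one at a time, we get from Lemma \ref{lem:cheb}
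\[
\Big|P_n(x_0)\prod_ip_n(x_i)-\rho^nP_n(x_0)\Big|\leqslant16n\,R_*^n\,\delta.
\]
The $\ell^2$-norm of the right-hand side is at most $64R_*\delta$. Thus $m$ exists and $|m-K_\rho(x_0)|(\R)\leqslant64\eta$ by \eqref{eq:l2}.

\smallskip
\emph{Second case: $R_*>1/2$.} For $i\geqslant1$ we have $\bar x_i^2\geqslant\bar x_0\bar x_i\geqslant NR_*>16$. Hence $|x_i|>4$ and $\rho_*=|\rho|$. Also $\delta\leqslant4/N$ by \eqref{eq:delta}. Define $\omega,\omega_i\in(0,1)$ by
\[
N=\omega^{1/2}+\omega^{-1/2},\qquad|x_i|=\omega_i^{1/2}+\omega_i^{-1/2}.
\]
Then $\omega\leqslant\omega_i\leqslant1/12$ and $x_i^{-2}=\omega_i/(1+\omega_i)^2$. The derivative of $s/(1+s)^2$ is at least $1/2$ on $[0,1/12]$, so that $\sum_i(\omega_i-\omega)\leqslant2\delta$. Formula \eqref{eq:cheb} gives the exact factorisation
\[
\prod_ip_n(x_i)=A\,\widetilde\rho^{\,n}(1-e_n),
\]
where
\[
A=\prod_i\frac{1-\omega}{1-\omega_i},\qquad\widetilde\rho=\rho\prod_i\frac{1+\omega}{1+\omega_i},\qquad1-e_n=\prod_i\frac{1-\omega_i^{n+1}}{1-\omega^{n+1}}.
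\]
These quantities satisfy
\[
0\leqslant\ln A\leqslant4\delta,\qquad0\leqslant\ln(\rho/\widetilde\rho)\leqslant2\delta,\qquad0\leqslant e_n\leqslant2(n+1)\sum_i\omega_i^n(\omega_i-\omega).
\]
The minimality of $|x_0|$ yields $\bar x_0\omega_i\leqslant|x_i|\omega_i=(1+\omega_i)^2/|x_i|\leqslant1/2$. Therefore $|P_n(x_0)|e_n\leqslant4(n+1)2^{-n}\delta$, and we may set
\begin{equation}\label{eq:m}
m=A\,K_{\widetilde\rho}(x_0)-A\Big(\sum_n\widetilde\rho^{\,n}P_n(x_0)e_nP_n\Big)\SC.
\end{equation}
This measure has the required moments and $|m-K_{\widetilde\rho}(x_0)|(\R)\leqslant C\delta$. By \eqref{eq:Klip}, $|K_{\widetilde\rho}(x_0)-K_\rho(x_0)|(I)\leqslant16\delta/(1-\rho_*)$, which proves \eqref{eq:eta}.

\smallskip
\emph{General families.} For $j\geqslant1$, apply the above to the finite family made of $x_0e^{-\tau/(Nj)}$, of the $x_i$ with $1\leqslant i\leqslant j$, and of $j$ copies of $Ne^{-\tau/(Nj)}$. Its first point has the smallest modulus. As $j\to\infty$, the moments of the resulting measures converge to the required ones. These measures are carried by $[-N,N]$ and bounded in norm, so they converge weakly to a measure $m$ with $|m|(\R)\leqslant C$. In the same way the corresponding kernels converge weakly to $K_\rho(x_0)$. Since $I$ is open, the total variation on $I$ is weakly lower semicontinuous, and the bound $C/N$ passes to the limit.

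If the family consists only of $x_0=N$ and $s=\tau/N>0$, then the quantities $\eta$ of the approximating families converge to
\[
\min(1,Ne^{-s})\,\frac{2s}{N^2(1-e^{-s})}\leqslant\frac{2(1+s)\min(1,Ne^{-s})}{N^2}\leqslant\frac{2(1+\ln N)}{N^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We may assume $N\geqslant32$. Apply Proposition \ref{prop:key} with $\tau=bt$ to the enlarged family of Definition \ref{de:jumps}, with $x_0=X_t$. This gives a uniformly bounded random measure $m$, whose integrals against polynomials, hence against continuous functions, are measurable. By \eqref{eq:poisson}, $m_{\psi_t}=\E[m]$. Testing against continuous functions with compact support in $I$, we obtain
\[
\big|m_{\psi_t}-\E[K_{\rho_t}(X_t)]\big|(I)\leqslant C/N.
\]
Now \eqref{eq:A1} follows from \eqref{eq:reduction} and \eqref{eq:onI}. Using \eqref{eq:Kmu} as well gives \eqref{eq:A2}, and the last assertion of the proposition gives \eqref{eq:A3} in the same way.

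We turn to optimality. Consider the second case of the previous proof when $N\to\infty$, $x_0\to\infty$ and $\rho x_0\to3$. Then $\ln A\sim\ln(\rho/\widetilde\rho)\sim\delta$. By \eqref{eq:m} and \eqref{eq:Kformula}, each of the measures $m$ and $K_\rho(x_0)$ reduces outside $I$ to one atom, located near $10/3$. With $\zeta$ associated to $x_0$, the difference between their masses is
\begin{equation}\label{eq:atom}
\frac{A\big(1-(\widetilde\rho\zeta)^{-2}\big)-\big(1-(\rho\zeta)^{-2}\big)}{1-\zeta^{-2}}\sim\Big(\frac89-\frac29\Big)\delta=\frac23\,\delta.
\end{equation}

For Brownian motion at time $t=N\ln(N/3)$, apply this to the approximating families, for which $\delta\to2\ln(N/3)/N^2$ as $j\to\infty$. The atom of $K_{3/N}(N)$ has mass $8/9+O(N^{-2})$ and $F(3)=8/9$. Hence
\[
\dd_N(t)-F(3)\geqslant1-m_{\psi_t}(I)-\frac89=\Big(\frac43+o(1)\Big)\frac{\ln N}{N^2}.
\]

For \eqref{eq:A1}, take the Lévy process with $b=0$ and $\Pi=\delta_{\sqrt{3N}}$, at time $t=1$. If there is at most one jump, $m$ and $K_{\rho_t}(X_t)$ are the same Dirac mass outside $I$. If there are two jumps, \eqref{eq:atom} applies with $\delta\sim1/(3N)$, and the density $k_{\rho_t}$ is at most $1/4+o(1)$. If there are at least three jumps, both measures are carried by $I$ and $k_{\rho_t}=1+o(1)$ uniformly. Consequently $\E[K_{\rho_t}(X_t)]\leqslant\SC$ on $I$ for large $N$, so that its distance to $\SC$ equals its mass outside $I$. By \eqref{eq:atom}, $\dd_N(1)$ exceeds this mass by at least $\frac1{2e}\cdot\frac{2+o(1)}{9N}$.
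\end{proof}

As a first application, let $\varphi_x$ be the central state such that $m_{\varphi_x}=\delta_x$. It plays the role of the uniform measure on a conjugacy class of trace $x$.

\begin{cor}\label{cor:class}
For all $x\in[-N,N]$ and all integers $k\geqslant2$,
\[
\Big|\,\|\varphi_x^{*k}-h\|-F\big(x^k/N^{k-1}\big)\Big|\leqslant\frac CN.
\]
\end{cor}

\begin{proof}
We may take $X_k=x$, and then $|\rho_k|\leqslant|x|/N$. Combine \eqref{eq:A1}, \eqref{eq:Kmu} and \eqref{eq:onI}.
\end{proof}

\subsection{The cutoff phenomenon}

From now on we are given a central process for each $N$, either all Lévy processes or all random walks. The dependence of $b$, $\nu$, $\Pi$ and $\lambda_n$ on $N$ is left implicit. Set
\[
\ell(x)=\ln(N/\bar x),\qquad S_t=\frac{bt}N+\sum_i\ell(x_i),\qquad a_N=\frac bN+\int\ell\,\dd\Pi,\qquad v_N=\int\ell^2\,\dd\Pi,
\]
where the sum runs over the jumps up to time $t$. With the natural coupling of different times, $(S_t)$ is a subordinator or a random walk, and its jumps lie in $[0,L]$. The next lemma says that mixing takes place when it crosses the level $L$.

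\begin{lem}\label{lem:rough}
For all $t\geqslant0$ and $s\geqslant1$,
\[
\PP(S_t\leqslant L-s)-Ce^{-2s}-\frac CN\leqslant\dd_N(t)\leqslant\PP(S_t\leqslant L+s)+e^{-s}+\frac CN.
\]
\end{lem}

\begin{proof}
We have $|\rho_t|\bar X_t\leqslant Ne^{-S_t}\leqslant\bar X_t$. If $S_t>L+s$, the Chebyshev moments of $K_{\rho_t}(X_t)$ are bounded by $e^{-sn}$, so its distance to $\SC$ is at most $e^{-s}$ by \eqref{eq:l2}. If $S_t\leqslant L-s$, all the jumps have modulus at least $e^s>2$, hence $|X_t|\geqslant|R_t|=Ne^{-S_t}\geqslant e^s$. Then $K_{\rho_t}(X_t)$ gives mass at most $Ce^{-2s}$ to $I$ by \eqref{eq:Kmu}. We conclude with \eqref{eq:A1}.
\end{proof}

\begin{thm}\label{thm:cutoff}
A sequence of central processes on $O_N^+$ exhibits a cutoff if and only if $v_N=o(a_N\ln N)$. In that case the cutoff times are the sequences $t_N\sim\ln N/a_N$.
\end{thm}

\begin{proof}
Assume that $v_N=o(a_NL)$ and $t_N\sim L/a_N$. For random walks, $a_N^2\leqslant v_N$ gives $t_N\to\infty$. For fixed $s>0$, the variable $S_{st_N}$ has mean $(s+o(1))L$ and variance at most $st_Nv_N=o(L^2)$. The cutoff follows from Lemma \ref{lem:rough} with threshold $\sqrt L$.

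Conversely, assume that there is a cutoff at time $t_N$. The same lemma gives
\begin{equation}\label{eq:cross}
\PP(S_{st_N}\leqslant L+\sqrt L)\to1\quad\text{if }s<1,\qquad\PP(S_{st_N}\leqslant L-\sqrt L)\to0\quad\text{if }s>1.
\end{equation}
Thus $S_{t_N/2}/L$ is tight, and any subsequential limit $U$ takes its values in $[0,1]$. Along the subsequence, $\E[e^{-\theta S_{st_N}/L}]\to\E[e^{-\theta U}]^{2s}$ for all $s,\theta>0$; for walks this uses $t_N\to\infty$. By the continuity theorem for Laplace transforms, $U$ is infinitely divisible. Being bounded, it is constant. Hence $S_{st_N}/L\to2sU$ in probability, and \eqref{eq:cross} forces $U=1/2$. Therefore $S_{t_N}/L\to1$ in probability along the full sequence. Set
\[
\Phi_N(\theta)=t_N\Big(\frac{\theta b}{NL}+\int(1-e^{-\theta\ell/L})\,\dd\Pi\Big).
\]
The Laplace transform of $S_{t_N}/L$ is $e^{-\Phi_N}$ for a Lévy process and $(1-\Phi_N/t_N)^{\lfloor t_N\rfloor}$ for a walk. In both cases $\Phi_N(\theta)\to\theta$, so that
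\[
t_N\int(1-e^{-\ell/L})^2\,\dd\Pi=2\Phi_N(1)-\Phi_N(2)\to0.
\]
As $0\leqslant\ell\leqslant L$, this means that $t_Nv_N=o(L^2)$. Finally $0\leqslant t_Na_N/L-\Phi_N(1)\leqslant t_Nv_N/L^2$, whence $t_Na_N\sim L$ and $v_N=o(a_NL)$.
\end{proof}

\subsection{Cutoff profiles}

Let $\mathcal W$ be the class of random variables $W=\Xi e^{-Y}$, where $Y$ is spectrally positive and $\Xi$ is independent of $Y$ and of one of the following two types:
\begin{itemize}
\item a uniform sign;
\item a product of a Poisson number of i.i.d.\ variables with values in $[-1,0)$. The Poisson parameter may vanish, in which case $\Xi=1$.
\end{itemize}

\begin{thm}\label{thm:profiles}
A function $f$ is a cutoff profile of a sequence of central Lévy processes on $O_N^+$ if and only if it has one of the following forms:
\begin{enumerate}[\upshape(I)]
\item $f(c)=D(e^{-\alpha c}W)$, with $\alpha>0$ and $W\in\mathcal W$;
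\item $f(c)=\PP(Y\leqslant-c)$, with $Y$ spectrally positive and without atoms.
\end{enumerate}
The same statement holds for central random walks.
\end{thm}

We prove the two implications separately, and then determine when the profile is $f_0$.

\subsubsection{Every profile is in the list}\label{sss:necessity}

Assume that $\dd_N(t_N+cw_N)\to f(c)$, where $f$ is a cutoff profile. We may suppose that $w_N\to\infty$: this is automatic for walks, and is achieved by a linear change of time for Lévy processes. By local uniform convergence, we may then take $t_N$ and $w_N$ to be integers and only consider the times $t(c)=t_N+\lfloor cw_N\rfloor$.

Let $\sigma_t\in\{\pm1\}$ be the product of the signs of the jumps up to time $t$, a zero jump being counted as positive. Then $(\sigma_t,S_t)_{t\in\N}$ is a random walk on the group $\{\pm1\}\times\R$. Set
\[
Y_N(c)=S_{t(c)}-L,\qquad W_N(c)=\sigma_{t(c)}e^{-Y_N(c)}.
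\]
By Theorem \ref{thm:cutoff}, the expected number of jumps of modulus at most $\sqrt N$ up to time $2t_N$ is at most $8t_Nv_N/L^2\to0$. Together with \eqref{eq:A2}, this gives
\begin{equation}\label{eq:WN}
\PP\big(R_{t(c)}=W_N(c)\big)\to1\qquad\text{and}\qquad D(W_N(c))\to f(c).
\end{equation}
Note also that $|R_{t(c)}|\leqslant|W_N(c)|$. By Lemma \ref{lem:mu}(iv),
\begin{equation}\label{eq:tails}
\limsup_N\PP(Y_N(c)\leqslant3)\leqslant4e^6f(c),\qquad\limsup_N\PP(Y_N(c)\geqslant2)\leqslant2(1-f(c)).
\end{equation}
We first show that $S_t$ moves deterministically inside the window.

\begin{lem}\label{lem:scale}
There is a sequence $\alpha_N$, bounded below by a positive constant, such that $Y_N(0)/\alpha_N$ is tight and such that, in probability,
\[
S_1/\alpha_N\to0\qquad\text{and}\qquad\big(Y_N(c)-Y_N(0)\big)/\alpha_N\to c\quad\text{for all }c\in\R.
\]
\end{lem}

\begin{proof}
By \eqref{eq:tails}, there is an integer $c_0\geqslant1$ such that for large $N$, both $\PP(Y_N(-c_0)\geqslant2)$ and $\PP(Y_N(c_0)\leqslant3)$ are at most $1/30$. The increment $V_N=Y_N(c_0)-Y_N(-c_0)$ is independent of $Y_N(-c_0)$ and has the law of $S_{2c_0w_N}$. Let $B_N$ be a median of $V_N$. Then $B_N\geqslant1$, and
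\[
\tfrac12\,\PP(Y_N(-c_0)\leqslant3-B_N)\leqslant\PP(Y_N(c_0)\leqslant3)\leqslant\tfrac1{30}.
\]
So with probability at least $9/10$, $Y_N(-c_0)$ lies in the interval $(3-B_N,2)$, whose length is less than $B_N$. For $|\theta|\leqslant1$ we deduce that
\[
\big|\E[e^{i\theta S_1/B_N}]\big|^{t(-c_0)}=\big|\E[e^{i\theta Y_N(-c_0)/B_N}]\big|\geqslant\tfrac9{10}\cos\tfrac12-\tfrac1{10}>\tfrac12.
\]
Since $w_N=o(t_N)$, it follows that $|\E[e^{i\theta V_N/B_N}]|\to1$ for $|\theta|\leqslant1$. The difference of two independent copies of $V_N/B_N$ therefore tends to $0$ in probability. As $1$ is a median of $V_N/B_N$, we get $V_N/B_N\to1$ in probability.

Set $\alpha_N=B_N/(2c_0)$. Taking powers of Laplace transforms, we see that $S_{k_N}/\alpha_N\to c$ in probability whenever $k_N\in\N$ and $k_N/w_N\to c$. This gives both convergences in the statement. They imply, for $c>0$,
\begin{align*}
\limsup_N\PP\big(Y_N(0)/\alpha_N\leqslant-c-1\big)&\leqslant\limsup_N\PP(Y_N(c)\leqslant0),\\
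\limsup_N\PP\big(Y_N(0)/\alpha_N\geqslant c+1+4c_0\big)&\leqslant\limsup_N\PP(Y_N(-c)\geqslant2),
\end{align*}
where we used $4c_0\alpha_N\geqslant2$. Tightness now follows from \eqref{eq:tails}.
\end{proof}

\begin{prop}\label{prop:limit}
Every subsequence has a further subsequence along which one of the following holds.
\begin{enumerate}[\upshape(I)]
\item There are $\alpha>0$ and $W\in\mathcal W$ such that for every $c$, up to deterministic signs, $W_N(c)$ converges in law to $e^{-\alpha c}W$. The sequence $W_N(c)$ is bounded in $L^p$ for every finite $p$, and $f(c)=D(e^{-\alpha c}W)$.
\item $f(c)=\PP(Y\leqslant-c)$, where $Y$ is spectrally positive, has no atoms, and satisfies $\E[e^{-2Y}]<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\alpha_N\to\alpha\in(0,\infty]$ and that $Y_N(0)/\alpha_N$ converges in law to some $Y$. By Lemma \ref{lem:array}, $Y$ is spectrally positive and $\E[e^{-2Y}]<\infty$.

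If $\alpha=\infty$, Lemma \ref{lem:rough} with $s=\sqrt{\alpha_N}$ gives $f(c)=\PP(Y\leqslant-c)$ whenever $-c$ is not an atom of $Y$. Since $f$ is continuous, $Y$ has no atoms and we are in case (II).

Assume now $\alpha<\infty$. Then $S_1\to0$ in probability and $Y_N(c)\to\alpha(Y+c)$ in law. Lemma \ref{lem:array} gives the $L^p$-bounds. It also shows that $\limsup_Nt_N\PP(S_1>y)$ is finite for every $y>0$ and tends to $0$ as $y\to\infty$.

It remains to control the sign. Replacing $\sigma_t$ by $(-1)^t\sigma_t$ if necessary, we may assume that $q_N=\PP(\sigma_1=-1)\leqslant1/2$. We may also assume that $t_Nq_N\to\kappa\in[0,\infty]$.

Suppose that $\kappa=\infty$ and fix $\theta\in\R$. If $(\sigma_1',S_1')$ is an independent copy of $(\sigma_1,S_1)$, then
\begin{align*}
\big|\E[\sigma_1e^{i\theta S_1}]\big|^2=\E\big[\sigma_1\sigma_1'\cos(\theta(S_1-S_1'))\big]&\leqslant1-2q_N(1-q_N)+2\PP(|\theta|S_1>1)\\
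&\leqslant1-q_N+O(1/t_N).
\end{align*}
Hence $\E[\sigma_{t(c)}e^{i\theta Y_N(c)}]\to0$. In the limit, the sign is uniform and independent of $Y$.

Suppose that $\kappa<\infty$. Since $w_Nq_N\to0$, we have $\sigma_{t(c)}=\sigma_{t_N}$ with probability tending to $1$, and it is enough to treat $c=0$. The number $J_N$ of steps of negative sign up to time $t_N$ converges to a Poisson variable of parameter $\kappa$. Let $\xi_N^\pm$ have the law of $S_1$ conditioned on $\sigma_1=\pm1$. Then $\xi_N^+\to0$ in probability. If $\kappa>0$, the above bound on $t_N\PP(S_1>y)$ shows that $\xi_N^-$ is tight. Along a subsequence, the contribution $\Xi_N$ of the negative steps to $W_N(0)$, which is a product of $J_N$ independent copies of $-e^{-\xi_N^-}$, therefore converges to a variable $\Xi$ of the second type.

Add $J_N$ further independent copies of $\xi_N^+$ to the sum of the increments of the positive steps. This changes that sum by a quantity tending to $0$ in probability, and produces a sum $\Sigma_N$ of exactly $t_N$ independent copies of $\xi_N^+$, which is independent of $\Xi_N$. The sequence $\Sigma_N-L$ is tight because $Y_N(0)$ and $\ln|\Xi_N|$ are. By Lemma \ref{lem:array}, it converges along a subsequence to a spectrally positive variable $Y'$, and $W_N(0)\to\Xi e^{-Y'}\in\mathcal W$.

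In both cases, the formula for $f$ follows from \eqref{eq:WN} and Lemma \ref{lem:mu}(iii).
\end{proof}

\subsubsection{Every function in the list is a profile}

\begin{proof}[End of the proof of Theorem \ref{thm:profiles}]
Let $Y$ be spectrally positive. It is the limit in law of variables $Z_j-\gamma_j$, where $\gamma_j\in\R$ and $Z_j$ is compound Poisson with a finite intensity $\Lambda_j$ carried by $(0,j]$. (Truncate the Lévy measure and approximate the Gaussian part by small compensated jumps.) Choose $j=j(N)\to\infty$ so slowly that $j+|\gamma_j|+\Lambda_j(\R)\leqslant L^{1/4}$ for large $N$.

Let $w_N=1$ or $w_N=\sqrt L$. Consider the Lévy process with $b=N(1-w_N\gamma_j/L)$ and with $\Pi$ the image of $\Lambda_j/L$ under $y\mapsto Ne^{-w_Ny}$. Its jumps are at least $Ne^{-L^{3/4}}$, and
\[
\frac{S_{L+cw_N}-L}{w_N}=c-\gamma_j-\frac{c\,w_N\gamma_j}L+Z_j',
\]
where $Z'_j$ is compound Poisson with intensity $(1+cw_N/L)\Lambda_j$. Since $w_N\Lambda_j(\R)/L\to0$, the total variation distance between the laws of $Z_j'$ and $Z_j$ tends to $0$. The left-hand side thus converges in law to $Y+c$.

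If $Y$ has no atoms, take $w_N=\sqrt L$. Then $\dd_N(L+cw_N)\to\PP(Y\leqslant-c)$ by Lemma \ref{lem:rough}.

For $W=\Xi e^{-Y}$, take $w_N=1$ and add negative jumps to $\Pi$. If $\Xi$ is a uniform sign, add $\delta_{-N}$. If $\Xi$ is a product of a Poisson number, of parameter $\kappa$, of copies of $\xi$, add $\kappa/L$ times the law of $N\xi$. Then $R_{L+c}\to e^{-c}W$ in law and $|X_{L+c}|\to\infty$ in probability. By \eqref{eq:A2}, $\dd_N(L+\alpha c)\to D(e^{-\alpha c}W)$. This limit is non-increasing, and it is continuous and tends to $0$ at $+\infty$ by Lemma \ref{lem:mu}. It tends to $1$ at $-\infty$ because $D(R)\geqslant\E[(1-R^{-2})_+]$ and $W\neq0$ almost surely.

Finally, the random walks driven by the states $\psi_{1/N}$ have the same profiles, along the sequences $NL$ and $N\alpha$ or $N\sqrt L$.
\end{proof}

\subsubsection{The Brownian profile}

\begin{thm}\label{thm:universal}
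A sequence of central processes on $O_N^+$ admits $f_0$ as a cutoff profile if and only if
\begin{equation}\label{eq:crit}
\frac{\lambda_2}{\lambda_1}=2+o\Big(\frac1{\ln N}\Big)
\end{equation}
and, in the case of random walks, $\lambda_1\to0$. We then have $\dd_N\big((\ln N+c)/\lambda_1\big)\to f_0(c)$ for all $c\in\R$. For Lévy processes, $\lambda_1=(b+\nu(\R))/N$ and \eqref{eq:crit} is equivalent to
\[
\int\Big(1-\frac xN\Big)\dd\nu(x)=o\Big(\frac{b+\nu(\R)}{\ln N}\Big).
\]
\end{thm}

\begin{proof}
In this proof, times are rounded to integers for walks. We have
\[
|\E R_t|=Ne^{-t\lambda_1}\qquad\text{and}\qquad\E[R_t^2]=N^2e^{-t\lambda_2'}
\]
for some $\lambda_2'\leqslant2\lambda_1$. For a Lévy process, \eqref{eq:hunt} gives the value of $\lambda_1$, together with
\[
\lambda_2'=(1-N^{-2})\lambda_2\qquad\text{and}\qquad2\lambda_1-\lambda_2'=\frac1N\int\Big(1-\frac xN\Big)\dd\nu(x).
\]
For a walk, $1-e^{-\lambda_2'}=(1-N^{-2})(1-\varphi(\chi_2)/P_2(N))$, so that $\lambda_2=\lambda_2'(1+O(N^{-2}))$ when $\lambda_1\to0$. We may therefore replace $\lambda_2$ by $\lambda_2'$ in \eqref{eq:crit}, and the last assertion follows.

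Assume that the conditions hold and let $t=(L+c)/\lambda_1$. Then $|\E R_t|\to e^{-c}$, and $\E[R_s^2]/(\E R_s)^2\to1$ uniformly for $s\leqslant t$. Thus $R_t/\E R_t\to1$ in probability and $D(R_t)\to f_0(c)$. In the same way, $|R_{t/2}|/\sqrt N\to e^{-c/2}$ in probability. Every jump in the first half of $[0,t]$ has modulus at least $|R_{t/2}|$, and the same argument applies to the second half. Hence $|X_t|\to\infty$ in probability, and $\dd_N(t)\to f_0(c)$ by \eqref{eq:A2}.

Conversely, assume that $f_0$ is a profile, and use the setting of Subsection \ref{sss:necessity}. (A linear change of time does not affect \eqref{eq:crit}.) It suffices to check the conditions along a subsequence given by Proposition \ref{prop:limit}. By Lemma \ref{lem:mu}(v), $f_0(c)\sim\frac4{3\pi}e^{-c}$ as $c\to+\infty$. This rules out case (II), in which $f(c)=O(e^{-2c})$. We are therefore in case (I), with $\E[W^2]<\infty$ and
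\[
D(rW)=F(r^{1/\alpha})\qquad\text{for all }r>0.
\]

We claim that $\alpha=1$ and that $W$ is a constant of modulus one. Letting $r\to0$ and using Lemma \ref{lem:mu}(v), we see that $\alpha\leqslant1$, and that $|\E W|=1$ if $\alpha=1$. As $r\to\infty$ we have $r^2g_{rW}\to W^{-2}$ pointwise, so \eqref{eq:D} and Fatou's lemma give
\[
0<\E[W^{-2}]\leqslant\liminf_{r\to\infty}r^2\big(1-D(rW)\big)=\liminf_{r\to\infty}r^{2-2/\alpha}.
\]
Hence $\alpha=1$ and $\E[W^{-2}]\leqslant1$. Using \eqref{eq:D} once more,
\[
\frac14=1-D(2W)\leqslant\E\Big[\min\Big(1,\frac1{4W^2}\Big)\Big]\leqslant\E\Big[\frac1{4W^2}\Big]\leqslant\frac14.
\]
So $\E[W^{-2}]=1$ and $|W|\geqslant1/2$ almost surely. The variable $-\ln|W|$ is spectrally positive and bounded above, hence constant. It follows that $|W|=1$, and $|\E W|=1$ proves the claim.

By \eqref{eq:WN} and the $L^p$-bounds of Proposition \ref{prop:limit}, we now have $|\E R_{t(c)}|\to e^{-c}$ and $\E[R_{t_N}^2]\to1$. In other words,
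\[
t_N\lambda_1=L+o(1),\qquad t_N\lambda_2'=2L+o(1),\qquad w_N\lambda_1\to1.
\]
The first two relations give \eqref{eq:crit}, and the third gives $\lambda_1\to0$ for walks.
\end{proof}

\begin{rem}
All the regimes can be seen on the Lévy process with $b=0$ and $\Pi=\delta_x$, where $x=Ne^{-\ell}\in[2,N)$. Here $S_t/\ell$ is a Poisson process of rate one. There is a cutoff if and only if $\ell=o(\ln N)$, and the profile is $f_0$ if and only if $\ell=o(1/\ln N)$. Let $G$ be a standard Gaussian variable. By the central limit theorem, \eqref{eq:A2} and Lemma \ref{lem:rough}, the profile is $D(e^{-c-sG})$ if $\ell\ln N\to s^2$, and $\PP(G\leqslant-c)$ if $1/\ln N\ll\ell\ll\ln N$. A similar transition to a Gaussian profile is pointed out for symmetric groups in \cite[Sec 1.2]{T25}.
\end{rem}

\subsection{Further results: non-central processes}

Theorem \ref{thm:profiles} is a strong restriction. For instance, by Proposition \ref{prop:limit} and Lemma \ref{lem:mu}(iv), the profile of a central process always decays at least exponentially fast at $+\infty$. No restriction remains once centrality is dropped.

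\begin{thm}\label{thm:every}
Every continuous non-increasing function $f:\R\to[0,1]$ with limits $1$ at $-\infty$ and $0$ at $+\infty$ is a cutoff profile of a sequence of Lévy processes on $O_N^+$.
\end{thm}

Let $\Gamma$ be the free product of $N$ groups of order two, with generators $\gamma_1,\dots,\gamma_N$. The assignment $u_{ij}\mapsto\delta_{ij}\gamma_i$ defines a morphism of Hopf $*$-algebras $\pi:\Pol(O_N^+)\to\C[\Gamma]$. For $\mathbf s\in[0,1]^N$, let $\phi_{\mathbf s}$ be the function sending a reduced word $\gamma_{i_1}\cdots\gamma_{i_n}$ to $s_{i_1}\cdots s_{i_n}$. It is positive definite, as a free product of positive definite functions \cite{Bo}. The states $\theta_{\mathbf s}=\phi_{\mathbf s}\circ\pi$ satisfy $\theta_{\mathbf s}*\theta_{\mathbf s'}=\theta_{\mathbf s\mathbf s'}$, the product being taken coordinatewise.

Let $(\beta_t)$ be the central Lévy process with $b=N$ and $\nu=0$. It satisfies $\lambda_1=1$, and $\lambda_n\geqslant n$ because $P_n(x)/x^n$ is non-decreasing on $[2,\infty)$.

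\begin{lem}\label{lem:noncentral}
Let $t\geqslant L/2$ and $\mathbf s\in[0,1]^N$ depend on $N$, with $s=\max_is_i\geqslant N^{-1/4}$. Set $\psi=\beta_t*\theta_{\mathbf s}$. If $Nse^{-t}\to0$, then $\|\psi-h\|\to0$. If $e^{-t}\sum_is_i\to\infty$, then $m_\psi(I)\to0$.
\end{lem}

\begin{proof}
Since $u^n\subset u^{\otimes n}$, the matrix $(\pi(u^n_{ij}))_{i,j}$ is unitarily equivalent to a diagonal matrix whose entries form a subfamily of the $N^n$ products $\gamma_{i_1}\cdots\gamma_{i_n}$. Right multiplication by a generator increases the word length $|\cdot|$ by one, except for at most one generator, which decreases it by one. Therefore
\[
\sum_{i,j}|\theta_{\mathbf s}(u^n_{ij})|^2\leqslant\sum_{i_1,\dots,i_n}s^{2|\gamma_{i_1}\cdots\gamma_{i_n}|}\leqslant(Ns^2+s^{-2})^n\leqslant(2Ns^2)^n.
\]
By \eqref{eq:UBL}, $4\|\psi-h\|^2\leqslant\sum_{n\geqslant1}(2N^2s^2e^{-2t})^n$, which proves the first assertion.

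Next, $\psi(\chi_1)=e^{-t}\sum_is_i$ and $\theta_{\mathbf s}(\chi_2)=\sum_{i\neq j}s_is_j+N-1$. Hence
\[
\psi(\chi_1^2)=1+e^{-t\lambda_2}\theta_{\mathbf s}(\chi_2)\leqslant1+\psi(\chi_1)^2+Ne^{-2t}.
\]
The variance of $m_\psi$ is thus at most $2$, and Chebyshev's inequality gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Set $t_N=9L/10$ and $w_N=\sqrt L$. Fix an integer $k\geqslant1$ and choose $c_1<\dots<c_k$ such that $f(c_j)=1-j/(k+1)$. Define $r_j$ by
\[
(1+r_j)(t_N+c_jw_N)=L.
\]
For large $N$ we have $r_1>\dots>r_k>0$, and each $r_j$ tends to $1/9$. Split $\{1,\dots,N\}$ into $k$ blocks of size at least $\lfloor N/k\rfloor$. Let $T_1=\infty$ and let $T_2,\dots,T_k$ be independent exponential variables, $T_j$ having rate $(\ln j)/t_N$. For $i$ in the $j$-th block, set
\[
s_i(t)=e^{-r_jt}\,\mathbf 1_{\{t<T_j\}},\qquad\text{and let}\quad\psi_t=\E[\beta_t*\theta_{\mathbf s(t)}].
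\]
The product of independent copies of $\mathbf s(t)$ and $\mathbf s(t')$ has the law of $\mathbf s(t+t')$, and $\beta_t$ is central. Hence $(\psi_t)$ is a Lévy process.

Let $t=t_N+cw_N$ with $c\notin\{c_1,\dots,c_k\}$, and let $J$ be the largest index such that $T_J>t$. Since $\PP(T_j>t)\to1/j$, we have
\[
\PP(J\leqslant j)\to\prod_{i=j+1}^k\Big(1-\frac1i\Big)=\frac jk.
\]
The largest coordinate of $\mathbf s(t)$ is $s=e^{-r_Jt}=N^{-1/10+o(1)}$. It is attained on a whole block, and
\[
Nse^{-t}=\exp\big((1+r_J)(c_J-c)w_N\big).
\]
The first part of Lemma \ref{lem:noncentral} thus applies when $c_J<c$, and the second part when $c_J>c$. Using convexity for the upper bound and $\dd_N(t)\geqslant1-m_{\psi_t}(I)$ for the lower bound, we obtain
\[
\dd_N(t_N+cw_N)\to\frac1k\,\#\{j:c_j>c\}.
\]
This limit is within $1/k$ of $f(c)$. By monotonicity, $\limsup_N\sup_c|\dd_N(t_N+cw_N)-f(c)|\leqslant2/k$, where $c$ ranges over $[-t_N/w_N,\infty)$. It remains to let $k=k(N)$ tend to infinity slowly enough.
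\end{proof}

\section{Quantum permutations}\label{sec:perm}

Let $N\geqslant9$ and let $\chi=\sum_iu_{ii}\in\Pol(S_N^+)$ be the quantum number of fixed points, whose spectrum lies in $[0,N]$. We use the following facts, for which we refer to \cite[Sec 4]{FTW}. The irreducible characters of $S_N^+$ are the elements $Q_n(\chi)$, where $Q_n(y^2)=P_{2n}(y)$. The law of $\chi$ under the Haar state is the image of $\SC$ under $y\mapsto y^2$. The distance from a central state to $h$ is the total variation distance between the corresponding laws of $\chi$. Moreover, by \cite[Thm 10.10]{FKS}, the central Lévy processes are exactly those given by \eqref{eq:hunt} with $Q_n$ in place of $P_n$ and $\nu$ carried by $[0,N)$.

Central random walks, jumps and the variables $X_t$, $\rho_t$ and $R_t$ are defined as before, and these variables are now non-negative. We define $a_N$ and $v_N$ using $\ell(x)=\ln(N/\max(x,4))$, and we denote by $\epsilon$ a uniform sign independent of everything else.

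\begin{thm}\label{thm:perm}
The following hold for central Lévy processes, and for central random walks, on $S_N^+$.
\begin{enumerate}[\upshape(i)]
\item For all $t\geqslant0$,
\[
\Big|\dd_N(t)-\dvt\Big(\E\big[K_{\epsilon\sqrt{\rho_t}}\big(\sqrt{X_t}\big)\big],\SC\Big)\Big|\leqslant\frac C{\sqrt N}.
\]
\item There is a cutoff if and only if $v_N=o(a_N\ln N)$, and it then occurs at time $\ln N/a_N$.
\item The cutoff profiles are exactly the functions $c\mapsto D(\epsilon\,e^{-\alpha c-Y})$, with $\alpha>0$ and $Y$ spectrally positive, and the functions $c\mapsto\PP(Y\leqslant-c)$, with $Y$ spectrally positive and without atoms.
\end{enumerate}
\end{thm}

\begin{proof}
Set $M=\sqrt N$, which we may assume to be at least $32$. Let $\widetilde m_t$ be the symmetric probability measure on $[-M,M]$ whose image under $y\mapsto y^2$ is the law of $\chi$ under $\psi_t$. Then $\dd_N(t)=\dvt(\widetilde m_t,\SC)$, and the odd Chebyshev moments of $\widetilde m_t$ vanish. Since $Q_n'(N)=P_{2n}'(M)/(2M)$, the even ones are
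\[
\int P_{2n}\,\dd\widetilde m_t=\E\Big[P_{2n}(M)\,e^{-\tau P_{2n}'(M)/P_{2n}(M)}\prod_i\frac{P_{2n}(\sqrt{x_i})}{P_{2n}(M)}\Big],\qquad\tau=\frac{bt}{2M}.
\]
Thus $\widetilde m_t$ is the symmetrisation of $\E[m]$, where $m$ is given by Proposition \ref{prop:key} for the parameter $M$ and the square roots of the points of the enlarged family. The corresponding values of $x_0$ and $\rho$ are $\sqrt{X_t}$ and $\sqrt{\rho_t}$. As the reflection of $K_\rho(x)$ is $K_{-\rho}(x)$, this proves (i).

It follows from (i), with the same proofs, that \eqref{eq:A2} and Lemma \ref{lem:rough} hold for the parameter $M$, the drift $b/(2M)$ and the jumps $\sqrt{x_i}$, with $\epsilon\sqrt{R_t}$ in place of $R_t$. These two estimates and the monotonicity of $\dd_N$ are the only properties of the quantum group used in the proofs of Theorems \ref{thm:cutoff} and \ref{thm:profiles}, and the integrality of $N$ plays no role there.

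The substitution divides $L$, $\ell$ and $a_N$ by two and $v_N$ by four, which gives (ii). In Subsection \ref{sss:necessity}, the factor $\epsilon$ amounts to taking $\sigma_1$ uniform and independent of $S_1$. Then $q_N=1/2$, so $\Xi$ is a uniform sign. Conversely, the processes without negative jumps constructed at the end of the proof of Theorem \ref{thm:profiles} define, after squaring the jumps and multiplying the drift by $2M$, central Lévy processes on $S_N^+$ with the required profiles. Sampling them gives random walks as before. This proves (iii).
\end{proof}

As in Corollary \ref{cor:class}, let $\varphi_x$ be a central state on $S_N^+$ under which $\chi$ has law $\delta_x$. Then (i) and \eqref{eq:Kmu} give, for all $k\geqslant2$,
\[
\Big|\,\|\varphi_x^{*k}-h\|-D\Big(\epsilon\sqrt{x^k/N^{k-1}}\Big)\Big|\leqslant\frac C{\sqrt N}.
\]
For $x=N-2$, this recovers the profile of pure quantum random transpositions from \cite{FTW}, with a rate of convergence. For general $x$, it is a quantum counterpart of the theorem of \cite{T26} on conjugacy classes, with no restriction on the number of fixed points.

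\end{document}
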